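\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\R}{{\mathcal R}}

\begin{document}
\title[Involutions and Riley polynomials]{Involutions and Riley polynomials of 2-bridge knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Jo and Kim that epimorphisms between 2-bridge knot groups are detected by divisibility of Riley polynomials. Our method is to lift the arc defined by two generating meridians to the universal cover of the double branched cover. There it becomes the whole fixed circle of an involution of $S^3$, and so it is unknotted. This makes symmetry groups, small cancellation theory and continued fraction expansions unnecessary. We also recover the splitting of the Riley polynomial from one determinant, and we correct and prove the accompanying statement for links.
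\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Epimorphisms of knot groups define a partial order on prime knots, and 2-bridge knots are the family on which this order is best understood. Riley \cite{R1} described the parabolic representations of such a knot by the roots of one integer polynomial $\R(y)$, and Kitano and Morifuji \cite{KM} showed that divisibility of Riley polynomials produces an epimorphism. Jo and Kim \cite{JK} colored the Conway diagram by vectors and arrived at the rep-polynomial $P_K(u)=\pm u\R(u^2)$, together with a second polynomial $P'_K$ for the diagram turned over. They proved that $G(K_1)$ maps onto $G(K_2)$ if and only if $P_{K_2}$ divides $P_{K_1}$ or $P'_{K_1}$ \cite[Theorem 7.6]{JK}. This criterion is our main subject, and it is Theorem \ref{main} below.

The known proof of the ``only if'' part has four stages. First, the epimorphism is peripheral, by Boileau, Boyer, Reid and Wang \cite{BBRW}. Second, a hyperbolic 2-bridge knot group has only two parabolic generating pairs. This was announced by Agol, whose argument with CAT(0) cube complexes is written out in \cite{SS}. The shorter proof of Aimi, Lee, Sakai and Sakuma \cite{ALSS} starts from the isometry groups of all 2-bridge link complements, lists the strong inversions, and removes the false candidates by homology computations. Third, the small cancellation theorem of Lee and Sakuma \cite{LS} shows that $K_1$ has a continued fraction of the kind found by Ohtsuki, Riley and Sakuma \cite{ORS}. Fourth, Jo and Kim follow their coloring through the blocks of that continued fraction.

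We do not need the last two stages, because $P_K$ is determined by the group with its generating pair. We replace the second stage by one argument without cases (Lemma \ref{pairs}). Two generating meridians define an arc on the axis of a strong inversion. Since they generate, the preimage of this arc in the universal cover $S^3$ of the double branched cover is a single circle. The circle is fixed by an involution, hence unknotted, and this says that the arc is the core of a 2-bridge decomposition. One more involution shows that both rep-polynomials of $K_2$ occur as divisors, and torus knots are handled by a trace computation. We also prove what we need of the first stage. Beyond textbook material, we quote only the five classical theorems in Section \ref{classical}.

Several ingredients come from earlier work. The use of the strong inversion is Boileau's suggestion \cite[Proposition 3.1]{ALSS}. The dihedral quotient behind our cover was used by Boileau and Zimmermann \cite{BoZ} and by Adams \cite{Ad} to recognize 2-bridge links, and our connectedness condition is a geometric form of the homological test of \cite{ALSS}. Futer \cite{Fu} applied the Smith conjecture to an arc on the axis of a strong inversion, assuming that the arc is an unknotting tunnel. What appears to be new is to apply it in the cover, where that assumption is not needed. Lemma \ref{meridian} follows the plan of \cite{BBRW}, with a monic polynomial in place of Culler--Shalen theory. The matrix identities of Section \ref{rep} are essentially Riley's \cite{R1,R2}, and the ``if'' part of the criterion is the argument of \cite{KM}.

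Section 2 fixes notation, and Section 3 characterizes the rep-polynomial. Section 4 gives a short proof of the other principal result of \cite{JK}, the splitting $\R(u^2)=\pm g(u)g(-u)$. Section 5 proves the criterion. Theorem 7.6 of \cite{JK} ends with a supplement for two-component links, which is false if read literally. We prove a corrected form as Theorem \ref{links}, and Remark \ref{sharp} shows that both corrections are necessary.

\section{Preliminaries}

\subsection{2-bridge knots and links}

Links include knots, and 2-bridge links are assumed non-trivial. We put $G(K)=\pi_1(S^3\setminus K)$ and write $K_1\geq K_2$ if $G(K_1)$ maps onto $G(K_2)$. A \emph{meridian} is any conjugate of a meridian loop, with either orientation. Two pairs of elements of a group are \emph{equivalent} if they differ by simultaneous conjugation, interchange, and inversion of members.

A \emph{trivial tangle} is a copy of the unit ball in $\mathbb R^3$ with the two chords $\{x_1=\pm\frac12,\ x_3=0\}$. Its \emph{core} is the segment of the $x_1$-axis joining the chords. Going from the origin along the core and once around either chord gives two meridians $a,b$, which freely generate the group of the tangle. Up to equivalence this pair depends only on the tangle, since $a$ and $gbg^{-1}$ generate the free group only if $g\in\langle a\rangle\langle b\rangle$.

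A \emph{2-bridge sphere} cuts $(S^3,K)$ into two trivial tangles. It gives two generating pairs of $G(K)$, the \emph{upper pair} $(a,b)$ and the \emph{lower pair} $(c,d)$. For a knot we orient these four meridians so that they are conjugate.

We recall Schubert's normal form $K=S(\alpha,\beta)$, where $\alpha\geq2$ and $\beta$ is odd and prime to $\alpha$ (see \cite[Chapter 12]{BZ} and \cite{R1}). Here $K$ is a knot exactly when $\alpha$ is odd. Put $\epsilon_j=(-1)^{\lfloor j\beta/\alpha\rfloor}$, so that $\epsilon_j=\epsilon_{\alpha-j}$, and let $w=a^{\epsilon_1}b^{\epsilon_2}a^{\epsilon_3}\cdots$ have $\alpha-1$ letters. Then
\[
G(K)=\langle a,b\mid\gamma\rangle,\qquad
\gamma=\begin{cases}waw^{-1}b^{-1}&\text{if $\alpha$ is odd,}\\ wbw^{-1}b^{-1}&\text{if $\alpha$ is even.}\end{cases}
\]
In the group of the upper tangle, $\gamma$ represents the loop on the bridge sphere which bounds a disk separating the two lower arcs. The lower pair gives a presentation of the same kind, for some $\beta'$ with $\beta\beta'\equiv\pm1\pmod\alpha$. If $K$ is a knot and $w^*$ is $w$ with $a$ and $b$ interchanged, then
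\[
\lambda=w^*wa^{-2\sigma},\qquad \sigma=\epsilon_1+\dots+\epsilon_{\alpha-1},
\]
is a longitude. It is null-homologous and commutes with $a$.

\subsection{Classical theorems}\label{classical}

We use the following results.
\begin{enumerate}
\item[(A)] The double branched cover of a 2-bridge link $K$ is a lens space, and the 2-bridge sphere is unique up to isotopy of $(S^3,K)$. (Schubert \cite{Sch}; see also \cite[Chapter 12]{BZ} and \cite[Section 4]{ST}.)
\item[(B)] If $\beta\equiv\pm1\pmod\alpha$, then $S(\alpha,\beta)$ is the torus link $S(\alpha,1)$, up to mirror image and orientation. Otherwise it is hyperbolic. (Thurston; see \cite{Me}.)
\item[(C)] If a smooth orientation-preserving involution of $S^3$ other than the identity has a fixed point, then its fixed set is an unknotted circle. (Smith, Waldhausen \cite{Wa}.)
\item[(D)] Two properly embedded arcs in a ball form a trivial tangle if the double cover branched over them is a solid torus. (See \cite{Li}.)
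\item[(E)] The only simply connected Dehn filling of a 2-bridge knot exterior is the meridional one. (Takahashi \cite{Ta}.)
\end{enumerate}

\subsection{Riley polynomials}

Put
\[
A_m=\begin{pmatrix}m&u\\0&m^{-1}\end{pmatrix},\quad
B_m=\begin{pmatrix}m&0\\-u&m^{-1}\end{pmatrix},\quad
E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Two matrices in $SL(2,\bc)$ with equal traces and no common eigenvector are simultaneously conjugate to $(A_m,B_m)$ for some non-zero $m$ and $u$. Indeed, take as a basis suitable multiples of an $m$-eigenvector of the first and an $m^{-1}$-eigenvector of the second.

Let $W_m=w(A_m,B_m)$. Conjugation by $E$ changes $u$ to $-u$, so the diagonal entries of $W_m$ are even in $u$ and the others are odd. The term of highest degree in $W_m$ is $\pm u^{\alpha-1}e_{12}e_{21}e_{12}\cdots$, where the $e_{jk}$ are the matrix units. This is $\pm u^{\alpha-1}e_{11}$ for odd $\alpha$ and $\pm u^{\alpha-1}e_{12}$ for even $\alpha$.

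For $m=1$ we write $A(u)$, $B(u)$ and $W$. Conjugation by $\diag(1,u)$ turns these into Riley's matrices with parameter $y=u^2$. So the \emph{Riley polynomial} $\R\in\bz[y]$ is given by $W_{11}=\R(u^2)$ for odd $\alpha$ and by $W_{12}=u\R(u^2)$ for even $\alpha$. For a knot we have $\R(0)=1$. We put
\[
P_K(u)=\begin{cases}\pm uW_{11}=\pm u\R(u^2)&\text{if $\alpha$ is odd,}\\ \pm uW_{12}=\pm u^2\R(u^2)&\text{if $\alpha$ is even,}\end{cases}
\]
with the sign which makes $P_K$ monic. It has degree $\alpha$. The lower pair defines $P'_K$ in the same way.

\section{Rep-polynomials}\label{rep}

We first check that these are the polynomials of \cite{JK}. For $v\in\bc^2$ let $T_v\in SL(2,\bc)$ be the map $x\mapsto x+\det(v,x)v$. Jo and Kim color the two top arcs of an oriented Conway diagram by vectors of determinant $u$. They extend the coloring downwards, replacing $x$ by $\pm T_v^{\pm1}x$ when it passes under $v$, with the exponent of the Wirtinger relation. Their \emph{rep-polynomial} is $\pm\det(v,v')$, where $v$ and $v'$ are the two vectors which meet at a bottom arc.

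\begin{proposition}
The rep-polynomial of the diagram is $P_K$, and that of the diagram turned over is $P'_K$.
\end{proposition}

\begin{proof}
Start with $v_a=\sqrt u\,(1,0)^T$ and $v_b=\sqrt u\,(0,1)^T$, so that $T_{v_a}=A(u)$ and $T_{v_b}=B(u)$. Let $\rho$ be the corresponding representation of the free group of the upper tangle, which we take to contain all the crossings. For $M\in SL(2,\bc)$ we have
\[
MT_vM^{-1}=T_{Mv},\qquad \tr(T_vT_{v'}^{-1})-2=\det(v,v')^2 .
\]
By the first identity, $\rho$ sends the meridian of an arc colored $v$ to $T_v$. By the second, the square of the rep-polynomial is $\tr\rho(\gamma)-2$. Applied to Schubert's word for $\gamma$, the same identities evaluate this as $\det(Wv_a,v_b)^2=(uW_{11})^2$ for odd $\alpha$, and as $\det(Wv_b,v_b)^2=(uW_{12})^2$ for even $\alpha$.
\end{proof}

\begin{definition}
A generating pair $(a,b)$ of a group \emph{has polynomial} $P$ if, for every commutative $\bc$-algebra $\Lambda$ and every $r\in\Lambda$, the assignment $(a,b)\mapsto(A(r),B(r))$ defines a homomorphism to $SL(2,\Lambda)$ exactly when $P(r)=0$.
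\end{definition}

\begin{lemma}\label{universal}
\begin{enumerate}
\item[\rm(i)] The upper pair of $K$ has polynomial $P_K$, and the lower pair has polynomial $P'_K$.
\item[\rm(ii)] Conjugating a pair, interchanging its members, or inverting both does not change its polynomial $P(u)$. Inverting one member changes it to $P(iu)$.
\item[\rm(iii)] If a homomorphism carries a pair with polynomial $P_1$ to a pair with polynomial $P_2$, then $P_2$ divides $P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha$ be odd. The anti-automorphism $M\mapsto EM^TE$ interchanges $A_m$ and $B_m$. Since $\epsilon_j=\epsilon_{\alpha-j}$, it fixes $W_m$. Hence
\begin{equation}\label{W}
W_m=\begin{pmatrix}p&q\\-q&s\end{pmatrix},\qquad
W_mA_m-B_mW_m=u\,\Phi_K(m,u)\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
where $\Phi_K=p+(m^{-1}-m)q/u\in\bz[m^{\pm1},u]$. Now put $m=1$.

Let $\alpha$ be even. The anti-automorphism which interchanges the two diagonal entries fixes $A(u)$ and $B(u)$, and hence fixes the palindrome $W$. So $W_{11}=W_{22}$, and $WB(u)-B(u)W=-uW_{12}E$.

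(ii) Conjugation by $J$ interchanges $A(r)$ and $B(r)$, and conjugation by $E$ inverts both. Conjugation by $\diag(1,i)$ carries $(A(ir),B(ir))$ to $(A(r),B(r)^{-1})$.

(iii) Take $\Lambda=\bc[u]/(P_2)$ and $r=u$, and compose the two homomorphisms.
\end{proof}

For monic integer polynomials, divisibility in $\bc[u]$ is the same as divisibility in $\bz[u]$.

\section{Trace field}

The next theorem contains Theorem 5.1 and Proposition 5.5 of \cite{JK}. A second proof of the splitting, by continuants, is in \cite{JK2}, where the determinant identity below also appears.

\begin{theorem}
Let $K$ be a 2-bridge knot. There is a monic $g\in\bz[u]$, prime to $\hat g(u)=(-1)^{\deg g}g(-u)$, such that $P_K=ug\hat g$. The roots of $g$ correspond bijectively to the conjugacy classes of non-abelian parabolic representations. Every non-zero root $r$ of $P_K$ is a unit of $\bz[r^2]$, and in particular lies in the trace field $\mathbb Q(r^2)$.
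\end{theorem}

\begin{proof}
Put $m=1$ in \eqref{W}. Then $\det W=1$ reads
\[
ps=(1-q)(1+q).
\]
Let $g$ be the monic greatest common divisor of $p$ and $1-q$ in $\mathbb Q[u]$. Since $p$ is even and $q$ is odd, $\hat g=\gcd(p,1+q)$. Since $1-q$ and $1+q$ are coprime, so are $g$ and $\hat g$, and $g\hat g=\pm p$. By Gauss's lemma, $g\in\bz[u]$.

A non-abelian parabolic representation is conjugate to $(A(r),B(r))$ for a root $r$ of $p$. The conjugacy class corresponds to the pair $\pm r$, because $\tr A(r)B(r)=2-r^2$, and exactly one of $\pm r$ is a root of $g$. Finally write $q=uQ(u^2)$. If $p(r)=0$, then $rQ(r^2)=\pm1$, so $r=\pm r^2Q(r^2)$ and $r^{-1}=\pm Q(r^2)$.
\end{proof}

\begin{example}
For $S(7,3)$ we have $p=1-2u^2+u^4-u^6$ and $q=u+u^5$. Since $q-1=(u^2-u+1)(u^3+u^2-1)$, we get $g=u^3+u^2-1$.
\end{example}

\section{Epimorphisms between knot groups}

\subsection{Key lemmas}

\begin{lemma}\label{pairs}
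Let $K$ be a hyperbolic 2-bridge link. Every pair of meridians $(x,y)$ which generates $G=G(K)$ is equivalent to the upper pair or to the lower pair. Moreover, some automorphism of $G$ inverts both $x$ and $y$.
\end{lemma}

\begin{proof}
Write $S^3\setminus K=\mathbb H^3/G$. The elements $x$ and $y$ are parabolic and do not commute, so we may assume that they fix $\infty$ and $0$. The half-turn $z\mapsto-z$ conjugates each of them to its inverse. So it normalizes $G$, which proves the last statement. As $G$ is torsion-free, the half-turn descends to a non-trivial involution $h$ of $S^3\setminus K$.

Since $x$ and $y$ generate the first homology, every cusp is represented by $\infty$ or $0$. Hence $h$ acts on each cusp torus as $-1$. It therefore extends to $S^3$, by $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ on a neighborhood $D^2\times S^1$ of each component of $K$. By (C) its fixed set is a circle, and this circle meets each component of $K$ twice. The geodesic from $\infty$ to $0$ projects onto one of the arcs into which $K$ cuts the circle. Let $\tau$ be the closure of that arc, let $N_+$ be a thin regular neighborhood of $\tau$, and let $N_-$ be the complementary ball. Then $(N_+,N_+\cap K)$ is a trivial tangle with core $\tau$, and its pair of meridians is equivalent to $(x,y)$. Also $N_-\cap K$ consists of two arcs. By (A) it is enough to show that they form a trivial tangle.

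Let $L$ be the double branched cover of $K$, let $\Sigma\cong S^3$ be its universal cover, and let $\pi:\Sigma\to S^3$ be the composite projection. The preimage of $\tau$ in $L$ is a circle. So $\tilde\tau=\pi^{-1}(\tau)$ is a union of disjoint circles, with regular neighborhood $\pi^{-1}(N_+)$. Away from $K$ the map $\pi$ is a connected covering, and $\pi_1(N_+\setminus K)\to G$ is onto. Hence $\pi^{-1}(N_+)$ is connected, and $\tilde\tau$ is a single circle.

Lift $h$ to $L$ and then to $\Sigma$, so that the lift $\tilde h$ fixes a point over the interior of $\tau$. Then $\tilde h^2$ covers the identity and fixes an unbranched point, so $\tilde h^2=\mathrm{id}$. The involution $\tilde h$ preserves the circle $\tilde\tau$ and fixes an interval of it pointwise. Hence it fixes all of $\tilde\tau$. By (C), $\tilde\tau$ is unknotted, and so $\pi^{-1}(N_-)$ is a solid torus.

This solid torus finitely covers the preimage $V$ of $N_-$ in $L$. So $V$ is irreducible and $\pi_1(V)$ contains no $\bz^2$. By the loop theorem the torus $\partial V$ compresses, and $V$ is a solid torus. By (D), the tangle in $N_-$ is trivial.
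\end{proof}

In the next three lemmas $\varphi:G(K_1)\to G(K_2)$ is an epimorphism between 2-bridge link groups.

\begin{lemma}\label{meridian}
If $K_1$ and $K_2$ are knots and $K_2$ is hyperbolic, then $\varphi$ sends meridians to meridians.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the upper pair of $K_1$. We first show that $\varphi(\lambda)\neq1$. By \eqref{W}, the polynomial $\Phi_K$ of a knot has leading term $\pm u^{\alpha-1}$, and $\Phi_K(1,0)=1$. The zeros of $\Phi_{K_2}$ near a zero $(1,r)$ give infinitely many non-conjugate irreducible representations of $G(K_2)$. Their composites with $\varphi$ can be put in the form $(a,b)\mapsto(A_m,B_m)$ with $u\neq0$.

Consider the points of the curve $\{\Phi_{K_1}=0\}\subset\bc^*\times\bc$ whose representation kills $\ker\varphi$. They form an algebraic set, and we have just seen that it is infinite. So it contains the zero set of an irreducible factor of $\Phi_{K_1}$. The leading coefficient in $u$ of this factor is a unit of $\bc[m^{\pm1}]$, and so the factor has a zero with $m=1$. The corresponding representation $\rho$ factors through $\varphi$, and it has $p=0$ and $q^2=1$ in \eqref{W}. Hence
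\[
\rho(w^*w)=JWJ^{-1}W=-(JW)^2=-\begin{pmatrix}-q&s\\0&-q\end{pmatrix}^2 .
\]
So $\tr\rho(\lambda)=-2$, and $\varphi(\lambda)\neq1$.

Now $\varphi(\lambda)$ is null-homologous and of infinite order, while $\varphi(a)$ generates the first homology. So they generate a copy of $\bz^2$, which is peripheral because $K_2$ is hyperbolic. Thus $\varphi(a)$ is represented by a simple curve on the boundary torus. It normally generates $G(K_2)$, and so it is a meridian by (E).
\end{proof}

\begin{lemma}\label{switch}
If $K_1$ and $K_2$ are knots and $K_2$ is hyperbolic, then the upper pair $(a,b)$ and the lower pair $(c,d)$ of $K_1$ have inequivalent images under $\varphi$.
\end{lemma}

\begin{proof}
The half-turns about the three coordinate axes preserve the trivial tangle. View its boundary as the quotient of $\mathbb R^2/2\bz^2$ by $\pm1$, with the four ends at the integer points. Then these half-turns are induced by the integer translations. The two tangles of $K_1$ can be glued by a linear map, which normalizes the translations. So the half-turn about the upper core extends to an involution $f$ of $(S^3,K_1)$ which is a coordinate half-turn on the lower tangle too.

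The map $f$ interchanges the two ends of each upper arc. If it preserved the lower arcs, they would join the same pairs of points as the upper arcs, and $K_1$ would have two components. So $f$ interchanges the lower arcs. On $G(K_1)$, therefore, $f_*$ inverts $a$ and $b$ and sends $(c,d)$ to a conjugate of $(d^{-1},c^{-1})$. The exponents are forced because $f_*=-1$ on homology.

Suppose that the two images are equivalent. After conjugating $(c,d)$, both $\varphi(c)$ and $\varphi(d)$ lie in $\{\varphi(a)^{\pm1},\varphi(b)^{\pm1}\}$. By Lemmas \ref{meridian} and \ref{pairs}, an automorphism $h_*$ of $G(K_2)$ inverts these elements. We have $h_*\varphi=\varphi f_*$, as one checks on $a$ and $b$. Evaluating on $(c,d)$, we find that conjugation by some $g\in G(K_2)$ interchanges the generators $\varphi(c)$ and $\varphi(d)$. Then $g^2$ is central. A hyperbolic knot group has no center and no torsion, so $g=1$. But then $G(K_2)$ is cyclic, a contradiction.
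\end{proof}

\begin{lemma}\label{torus}
Let $K_2=S(\alpha,1)$, with upper pair $(a_2,b_2)$. Let $(a,b)$ be equivalent to the upper pair of $K_1$ and have polynomial $P$. Suppose that $\varphi(a)$ and $\varphi(b)$ are homologous to $a_2$ and $b_2$ respectively, and that they are either conjugate to each other or both meridians. Then $P_{K_2}$ divides $P$.
\end{lemma}

\begin{proof}
Fix an integer $k$ with $0<k<\alpha/2$, and put $\theta=\pi-2k\pi/\alpha$ and $t_0=2\cos\theta\in(-2,2)$. For $x\in\bc$ choose $X,Y\in SL(2,\bc)$ with $\tr X=\tr Y=x$ and $\tr XY=t_0$. Let $D_j=XYX\cdots-YXY\cdots$, where each product has $j$ factors. The Cayley--Hamilton theorem gives $D_{j+2}=t_0D_j-D_{j-2}$, with $D_0=0$ and $D_{-1}=Y^{-1}-X^{-1}=D_1$. Hence
\[
D_\alpha=\frac{\cos(\alpha\theta/2)}{\cos(\theta/2)}D_1=0\quad(\alpha\text{ odd}),\qquad
D_\alpha=\frac{\sin(\alpha\theta/2)}{\sin\theta}D_2=0\quad(\alpha\text{ even}).
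\]
This is the relation of $G(K_2)$, so $(a_2,b_2)\mapsto(X,Y)$ defines a representation $\rho_x$. The case $x=2$ shows that $\pm\sqrt{2-t_0}$ are roots of $P_{K_2}$. As $k$ varies these roots are distinct and non-zero, and together with the factor $u$ or $u^2$ they account for the degree $\alpha$. That factor divides $P$, since $K_1$ has two components if $K_2$ does. It remains to show that $P(\pm\sqrt{2-t_0})=0$.

Let $\xi(x)$ be the common trace of $\rho_x\varphi(a)$ and $\rho_x\varphi(b)$, and let $t(x)$ be the trace of $\rho_x\varphi(ab)$. These are polynomials in $x$, because the trace of a word in $X,Y$ is a polynomial in $\tr X$, $\tr Y$ and $\tr XY$. Two matrices in $SL(2,\bc)$ have a common eigenvector exactly when their commutator has trace $2$, and here
\[
\tr[X,Y]-2=(t_0-2)(t_0+2-x^2),\qquad
\tr\rho_x\varphi([a,b])-2=(t-2)(t+2-\xi^2).
\]
Both pairs generate the image of $\rho_x$. So the second expression, like the first, vanishes exactly at $x=\pm\sqrt{t_0+2}$. At these two points $\rho_x$ is reducible, so traces depend only on homology classes, and therefore $t=t_0$ and $\xi=x$ there.

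It follows that $t-2$ has no zero at all, and so $t$ is the constant $t_0$. It also follows that $\xi$ is not constant, so we can choose $x$ with $\xi(x)=2$. Then $\rho_x\varphi$ is irreducible and conjugate to $(a,b)\mapsto(A(r),B(r))$, for either square root $r$ of $2-t_0$. Hence $P(r)=0$.
\end{proof}

\subsection{Epimorphisms and divisibility}

\begin{theorem}[Jo--Kim]\label{main}
For 2-bridge knots $K_1$ and $K_2$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $K_1\geq K_2$.
\item[\rm(ii)] At least one of $P_{K_1}$ and $P'_{K_1}$ is divisible by $P_{K_2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(a,b)$ and $(a_2,b_2)$ be the upper pairs of $K_1$ and $K_2$. If $K_2$ is not hyperbolic, we may assume by (B) that $K_2=S(\alpha,1)$.

(i) $\Rightarrow$ (ii): Let $\varphi$ be an epimorphism. Suppose that $K_2=S(\alpha,1)$. After inverting both $a$ and $b$ if necessary, the conjugate elements $\varphi(a)$ and $\varphi(b)$ are homologous to $a_2$ and $b_2$, and Lemma \ref{torus} applies.

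Suppose that $K_2$ is hyperbolic. By Lemmas \ref{meridian} and \ref{switch}, the upper and lower pairs of $K_1$ go to two inequivalent generating pairs of meridians. By Lemma \ref{pairs}, one of these images is equivalent to $(a_2,b_2)$. The two members of each pair are homologous, so the equivalence inverts both members or neither. Since $\varphi$ is onto, we can perform the same moves in $G(K_1)$. We obtain a pair with polynomial $P_{K_1}$ or $P'_{K_1}$ which $\varphi$ sends to $(a_2,b_2)$. Now apply Lemma \ref{universal}(iii).

(ii) $\Rightarrow$ (i): Turning $K_1$ over if necessary, assume that $P_{K_2}$ divides $P_{K_1}$. There is a homomorphism $\rho:G(K_2)\to PSL(2,\bc)$ which sends $a_2$ and $b_2$ to non-commuting parabolic elements and is injective on the commutator subgroup. In the hyperbolic case it is the holonomy. In the torus case it is the map onto the $(2,\alpha,\infty)$-triangle group, whose kernel is the center $\langle(a_2b_2)^\alpha\rangle$.

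Conjugate $\rho$ so that $a_2$ and $b_2$ go to $\pm A(r)$ and $\pm B(r)$. The relation of $K_2$ gives $WA(r)W^{-1}=\pm B(r)$, and traces show that the sign is $+$. So $P_{K_2}(r)=0$, and hence $P_{K_1}(r)=0$. Let $\gamma_1$ be the relator of $K_1$. Then $\gamma_1(a_2,b_2)$ lies in $\ker\rho$. It is also null-homologous, so it is trivial. Thus $(a,b)\mapsto(a_2,b_2)$ defines an epimorphism.
\end{proof}

Since $P_K=\pm u\R(u^2)$ for a knot, the theorem can be restated as follows.

\begin{corollary}
Let $K_1=S(\alpha,\beta)$ and $K_2=S(\alpha_2,\beta_2)$ be knots, and let $\beta'$ be odd with $\beta\beta'\equiv\pm1\pmod\alpha$. Then $K_1\geq K_2$ exactly when $\R_{S(\alpha_2,\beta_2)}$ is a factor of $\R_{S(\alpha,\beta)}$ or of $\R_{S(\alpha,\beta')}$.
\end{corollary}

\subsection{Links}

Up to sign, a two-component link has the four rep-polynomials $P_K(u)$, $P_K(iu)$, $P'_K(u)$ and $P'_K(iu)$.

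\begin{theorem}\label{links}
Let $K_1$ be a two-component 2-bridge link and let $K_2$ be a 2-bridge knot or link. Suppose that an epimorphism $\varphi:G(K_1)\to G(K_2)$ sends meridians to meridians. Then one of $P_{K_2}$ and $P'_{K_2}$ divides $P_{K_1}(u)$ or $P_{K_1}(iu)$.
\end{theorem}

\begin{proof}
By Lemma \ref{universal}, every pair equivalent to the upper pair of $K_1$ has polynomial $P_{K_1}(u)$ or $P_{K_1}(iu)$. If $K_2$ is hyperbolic, then by Lemma \ref{pairs} one such pair is sent to the upper or lower pair of $K_2$, and Lemma \ref{universal}(iii) applies. Otherwise we may assume that $K_2=S(\alpha,1)$, since the conclusion does not depend on the orientation of $K_2$. The meridians $\varphi(a)$ and $\varphi(b)$ generate the first homology. So after interchanging and inverting $a$ and $b$ as needed, Lemma \ref{torus} applies.
\end{proof}

\begin{remark}\label{sharp}
The supplement in \cite[Theorem 7.6]{JK} has no hypothesis on meridians and offers no choice between $P_{K_2}$ and $P'_{K_2}$. Both are needed, even if all four rep-polynomials of $K_1$ are allowed.
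\begin{enumerate}
\item[(i)] Every twist knot exterior is a Dehn filling of the exterior of the Whitehead link $S(8,3)$. So $S(8,3)\geq K_2$ for every twist knot $K_2$. The rep-polynomials of $S(8,3)$ have degree $8$, while those of twist knots have unbounded degree.
\item[(ii)] The link $K_1=S(28,13)$ has Conway form $C[2,3,0,3,2]$. By \cite{ORS}, its group maps onto that of $S(7,3)$, which is the same knot as $S(7,5)$, with meridians going to meridians. Since $13^2\equiv1\pmod{28}$, the rep-polynomials of $K_1$ are $\pm u^2\R_{K_1}(\pm u^2)$. Multiplying out $W$ gives
\[
\R_{K_1}(2)=-23660,\qquad \R_{K_1}(-2)=137904,\qquad \R_{S(7,5)}(2)=-23 .
\]
Neither of the first two numbers is a multiple of $23$. So $P_{S(7,5)}$ divides no rep-polynomial of $K_1$.
\end{enumerate}
\end{remark}

\end{document}
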